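\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sT}{T_{\infty}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dir}{\mathrm{dir}}

\title{STABLE $\Delta$-COMPLEXITY OF ASPHERICAL MANIFOLDS WITH VANISHING SIMPLICIAL VOLUME}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every $n \geq 5$ we construct a closed aspherical $n$-manifold
with residually finite fundamental group
whose simplicial volume is zero and whose stable $\Delta$-complexity is positive.
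In these dimensions, this gives a negative answer to the vanishing case
of a question of Francaviglia, Frigerio and Martelli.
The stable integral simplicial volume of our manifold is also zero.
The lower bound comes from the stable presentation length of the fundamental group.
\end{abstract}

\section{Introduction}
\label{section:introduction}

Milnor and Thurston~\cite{MT} attached to a closed manifold $M$
a number which measures how economically its finite coverings can be triangulated.
Let $\sigma(M)$ be the least number of top-dimensional simplices
in a triangulation of $M$.
The \textit{stable $\Delta$-complexity} of $M$ is
\[
\sigma_{\infty}(M) = \inf_{N \to M} \frac{\sigma(N)}{\deg(N \to M)},
\]
where $N$ runs over the finite coverings of $M$.
It is multiplicative under finite coverings,
as is the simplicial volume $\|M\|$ of Gromov~\cite{Gro82}.
If $M$ is oriented, we can replace $\sigma(N)$ in this formula
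by the least $\ell^{1}$-norm of an integral singular fundamental cycle of $N$.
The result is the \textit{stable integral simplicial volume} $\|M\|_{\Z}^{\infty}$.
Both stable invariants are upper bounds for $\|M\|$.

Francaviglia, Frigerio and Martelli~\cite{FFM} asked
which closed manifolds satisfy $\|M\| = \sigma_{\infty}(M)$,
with emphasis on aspherical manifolds with residually finite fundamental group.
One of their motivations was Gromov's question~\cite[p.~232]{Gro93}
whether an aspherical manifold with $\|M\|=0$ has Euler characteristic zero.
Indeed, $\sigma_{\infty}(M)=0$ forces $\chi(M)=0$.
They showed that the equality fails for hyperbolic manifolds of dimension at least four,
although for these manifolds the ratio of the two invariants
is bounded in terms of the dimension.
This leaves the case of their question which is relevant to Gromov's problem.

\begin{ques}
\label{ques:main}
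Let $M$ be a closed aspherical manifold with residually finite fundamental group.
Does $\|M\|=0$ imply $\sigma_{\infty}(M)=0$?
\end{ques}

The answer is affirmative in dimensions at most three~\cite{FFM}.
In higher dimensions there is evidence from the analogous question for integral cycles.
Frigerio, L\"{o}h, Pagliantini and Sauer~\cite{FLPS} proved that
$\|M\|_{\Z}^{\infty}=0$ if $M$ is as in the question and $\pi_{1}(M)$ is amenable.
L\"{o}h, Moraschini and Sauer~\cite{LMS} reached the same conclusion
whenever $M$ has an amenable open cover of multiplicity at most $\dim M$,
which is the hypothesis of Gromov's vanishing theorem.

We will show that the answer to Question~\ref{ques:main} is negative
in every dimension $n \geq 5$, even under that hypothesis.
We construct a closed aspherical $n$-manifold $M$,
whose fundamental group has finite index in a right-angled Coxeter group, such that
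\[
\|M\| = \|M\|_{\Z}^{\infty} = 0 < \sigma_{\infty}(M)
\]
(Theorem~\ref{thm:main}).
Thus the coverings of $M$ along a residual chain have integral fundamental cycles
of sublinear size, while all their triangulations have at least linear size.
The stable integral simplicial volume controls
the growth of Betti numbers and of homology torsion~\cite[Theorem 1.6]{FLPS},
and also the rank gradient~\cite{Loh}.
Hence none of these invariants can give the lower bound.

We use instead the presentation length $T(G)$ of Delzant~\cite{Del}
and its stabilization $\sT(G)$, studied by Yoshida~\cite{Yos}.
Yoshida proved that $\sT(\pi_{1}(M))$ and $\|M\|$ agree up to constant factors
for closed 3-manifolds.
Our manifolds have $\sT(\pi_{1}(M))>0$,
so this comparison does not extend to aspherical manifolds of dimension at least five.
Lower bounds for such complexities have been obtained
by limiting what a single triangle of a presentation can cover.
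Cooper~\cite{Coo} did so for hyperbolic 3-manifolds using area,
and Lazarovich~\cite{Laz} did so for hyperbolic groups using Mineyev's bicombing.
We follow this scheme in a CAT(0) cube complex which is not hyperbolic,
using the fundamental groups of the vertex links
(Theorem~\ref{thm:lower}).
These groups may be perfect, and so the bound can survive when homology growth vanishes.

Our manifolds are obtained by Davis's reflection construction~\cite{Dav83}
from homology spheres which are not simply connected.
The main task is to find a flag triangulation of such a homology sphere
for which the simplicial volume vanishes.
The simplicial volume of Davis manifolds does depend on the triangulation;
see Milizia~\cite{Mil} for the case of spheres.
Our triangulation contains the octahedralization of an acyclic 2-complex.
Octahedralizations were embedded in flag spheres
by Avramidi, Davis, Okun and Schreve~\cite{ADOS},
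and Avramidi, Okun and Schreve~\cite{AOS} used these embeddings
to produce homology growth modulo a prime.
We build our homology sphere by gluing products of cubes and balls.
This is analogous to the manifold models for complexes of groups
of Davis, Le and Schreve~\cite{DLS}.

Our manifolds have Euler characteristic zero.
They do not answer Gromov's question,
nor the analogue of Question~\ref{ques:main} for $\|M\|_{\Z}^{\infty}$.
Their universal coverings are not simply connected at infinity,
and our method does not reach the following cases.

\begin{ques}
Does Question~\ref{ques:main} have an affirmative answer in dimension four,
or for manifolds covered by Euclidean space?
\end{ques}

\subsection*{Organization of the paper}

\indent

In Section~\ref{section:preliminaries}, we recall the presentation length,
the reflection construction and the vanishing theorem that we use.

In Section~\ref{section:lower}, we give a linear lower bound for the presentation length
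of finite index subgroups of certain right-angled Coxeter groups.

In Section~\ref{section:construction}, we thicken a 2-complex to an $n$-manifold
and construct a flag triangulation of its boundary which is compatible
with a family of cubes in the thickening.

In Section~\ref{section:vanishing}, we show that these cubes give an amenable cover
of the reflected manifold, and we prove the main theorem.
We also deduce that the manifold does not collapse with bounded covering geometry.

\section{Preliminaries for presentation length and reflection groups}
\label{section:preliminaries}

\begin{dfn}[\cite{Del, Yos}]
The \textit{presentation length} $T(G)$ of a finitely presentable group $G$
is the minimum of $\sum_{r} \max\{0, |r|-2\}$ over the finite presentations of $G$,
where $r$ runs over the relators and $|r|$ is the length of $r$.
The \textit{stable presentation length} $\sT(G)$ is the infimum of $T(H)/[G:H]$
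over the finite index subgroups $H$ of $G$.
\end{dfn}

As in \cite{FFM}, the triangulations in the definition of $\sigma(M)$
are obtained by pairing the facets of finitely many simplices by simplicial maps.
A lower bound for $\sigma(M)$ is in particular a lower bound for simplicial triangulations.

\begin{lem}
\label{lem:comparison}
There is a constant $a_{n}$ such that
$\sT(\pi_{1}(M)) \leq a_{n}\, \sigma_{\infty}(M)$
for every closed connected triangulable $n$-manifold $M$.
\end{lem}

\begin{proof}
Let $a_{n}$ be the number of triangles in the barycentric subdivision of an $n$-simplex.
Let $N$ be a connected finite covering of $M$,
and subdivide a minimal triangulation of $N$ barycentrically.
Collapsing a maximal tree in the 2-skeleton gives a presentation of $\pi_{1}(N)$
with at most $a_{n}\sigma(N)$ relators, each of length at most three.
Hence $T(\pi_{1}(N)) \leq a_{n}\sigma(N)$.
Divide by the degree and take the infimum.
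\end{proof}

A simplicial complex is \textit{flag} if any pairwise adjacent vertices span a simplex.
A subcomplex is \textit{full} if it contains every simplex whose vertices it contains.
A barycentric subdivision is flag, and it makes every subcomplex full.

Let $K$ be a finite flag complex with vertex set $S$.
The \textit{right-angled Coxeter group} $W_{K}$ is generated by involutions $s \in S$,
subject to the relations that adjacent vertices commute.
It is finitely generated and linear, and therefore residually finite.
It acts properly and cocompactly on the Davis complex $X_{K}$.
This is a CAT(0) cube complex, $W_{K}$ acts simply transitively on its vertices,
and the link of each vertex is $K$.
A full subcomplex $K'$ of $K$ determines a convex copy of $X_{K'}$ through each vertex.
We refer to \cite{Dav08} for these facts.

Let $Y$ be a space with closed subspaces $Y_{s}$ for $s \in S$.
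We put
\[
\U(Y) = \bigl( (\Z/2)^{S} \times Y \bigr) / \sim ,
\]
where $(g,y) \sim (g',y)$ if $g-g'$ is supported on $\{ s : y \in Y_{s} \}$.
The second coordinate gives a projection $\U(Y) \to Y$.
The \textit{dual cell} of a vertex in a simplicial complex
is its closed star in the barycentric subdivision.

\begin{thm}[Davis~\cite{Dav83, Dav08}]
\label{thm:davis}
Let $Y$ be a compact contractible smooth $n$-manifold,
let $K$ be a smooth flag triangulation of $\partial Y$,
and let $Y_{s}$ be the dual cell of $s$ in $K$.
Then $\U(Y)$ is a closed connected orientable smooth aspherical $n$-manifold.
Its fundamental group is the kernel of $W_{K} \to (\Z/2)^{S}$.
\end{thm}

See \cite[Section 17]{Dav83} for the smoothness.
We will combine this theorem with the following one.

\begin{thm}[Kervaire~\cite{Ker}]
\label{thm:kervaire}
A closed PL manifold of dimension at least four with the integral homology of a sphere
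is the boundary of a compact contractible PL manifold.
\end{thm}

A contractible PL manifold has a smooth structure compatible with its PL structure,
because the obstruction groups of smoothing theory vanish~\cite{HM}.
Hence Theorem~\ref{thm:davis} applies to any flag PL triangulation
of a homology sphere of dimension at least four.

An open cover of a space $M$ is \textit{amenable} if, for each member $U$ and each $x \in U$,
the image of $\pi_{1}(U,x)$ in $\pi_{1}(M,x)$ is amenable.
Its \textit{multiplicity} is the largest number of members with a common point.

\begin{thm}[L\"{o}h, Moraschini and Sauer {\cite[Corollary 1.4]{LMS}}]
\label{thm:LMS}
Let $M$ be a closed connected oriented smooth aspherical $n$-manifold
with residually finite fundamental group.
If $M$ has an amenable open cover of multiplicity at most $n$,
then $\|M\| = \|M\|_{\Z}^{\infty} = 0$.
\end{thm}

The assertion $\|M\|=0$ is Gromov's vanishing theorem~\cite{Gro82}.

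\section{Stable presentation length for right-angled Coxeter groups}
\label{section:lower}

The \textit{octahedralization} $OL$ of a flag complex $L$ has two vertices $v^{+}, v^{-}$
for each vertex $v$ of $L$.
Its simplices are obtained from those of $L$ by giving a sign to each vertex.
Forgetting the signs defines a projection $OL \to L$.
The vertices $v^{+}$ span a copy $L^{+}$ of $L$.

\begin{thm}
\label{thm:lower}
Let $K$ and $L$ be finite connected flag complexes with $\dim K \leq n-1$.
Suppose that the following conditions hold.
\begin{enumerate}
\item[(1)] $L$ is not simply connected,
but every edge loop in $L$ of length at most $20n$ is null-homotopic.
\item[(2)] $OL$ is a full subcomplex of $K$,
and the projection $OL \to L$ extends to a simplicial map $\kappa \colon K \to L$.
\end{enumerate}
Then every finite index subgroup $H$ of $W_{K}$ satisfies
\[
T(H) \geq \frac{1}{3}\, [W_{K}:H].
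\]
\end{thm}

We keep these assumptions until the end of the proof, and write $X=X_{K}$.
Give $K$ the path metric $d_{K}$ in which every simplex is a spherical simplex
with all edges of length $\pi/2$.
For a vertex $p$ of $X$ and a point $x \neq p$,
let $\dir_{p}(x) \in K$ be the initial direction of the geodesic $[p,x]$.
The angle at $p$ between $x$ and $y$ is
$\min\{\pi, d_{K}(\dir_{p}(x), \dir_{p}(y))\}$,
and $[x,p] \cup [p,y]$ is a geodesic if and only if this angle is $\pi$
\cite[Chapters I.7 and II.1]{BH}.

\begin{lem}
\label{lem:short}
Every closed ball in $K$ of radius less than $1/n$ lies in the open star of a vertex.
If $\lambda$ is a loop in $K$ of length less than $6\pi$,
then $\kappa \circ \lambda$ is null-homotopic.
\end{lem}

\begin{proof}
Regard each simplex of $K$ as the nonnegative part of a unit sphere.
This gives 1-Lipschitz coordinate functions $t_{s}$ on $K$, indexed by the vertices,
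with $\sum t_{s}^{2}=1$.
At most $n$ of them are nonzero at a given point, so one of them is at least $1/n$ there.
Since $\{t_{s}>0\}$ is the open star of $s$, the first assertion follows.

Cut $\lambda$ into $20n$ arcs of length less than $1/n$,
and choose an open star containing each arc.
The centers of consecutive stars are equal or adjacent.
Open stars and their nonempty intersections are contractible,
so $\lambda$ is homotopic to the edge loop through these centers.
The image of that loop in $L$ is null-homotopic by (1).
\end{proof}

\begin{dfn}
Let $x,y,z$ be points of $X$ which are not vertices.
A vertex $p$ is \textit{critical} for $(x,y,z)$ if
$\dir_{p}(x), \dir_{p}(y), \dir_{p}(z)$ are pairwise distinct
and two of them are at distance at least $2\pi$ in $K$.
\end{dfn}

\begin{lem}
\label{lem:critical}
A triple has at most three critical vertices.
\end{lem}

\begin{proof}
Let $p$ be critical.
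After permuting the points, we have $d_{K}(\dir_{p}(x), \dir_{p}(y)) \geq 2\pi$.
By the triangle inequality, $\dir_{p}(z)$ is at distance at least $\pi$
from one of these two directions, say from $\dir_{p}(x)$.
Then $[x,y]$ and $[x,z]$ both pass through $p$.
They leave $p$ in different directions.
By uniqueness of geodesics, $[x,y] \cap [x,z] = [x,p]$.
Thus $p$ is determined by which of the three points plays the role of $x$.
\end{proof}

\begin{lem}
\label{lem:cone}
For every vertex $p$ of $X$ and every $R>0$,
there is a continuous map $c_{R} \colon L^{+} \to X$ such that
$d(p,c_{R}(a))=R$ and $\dir_{p}(c_{R}(a))=a$ for all $a \in L^{+}$.
\end{lem}

\begin{proof}
For a simplex $\alpha$ of $L$, the elements $v^{\pm}$ with $v \in \alpha$
generate a product of infinite dihedral groups.
Its Davis complex through $p$ is a convex Euclidean space $\R^{\alpha}$ in $X$ with origin $p$.
We orient its axes by the directions $v^{+}$.
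On the simplex of $L^{+}$ corresponding to $\alpha$,
let $c_{R}$ be the radial map onto the part of the sphere of radius $R$ in the nonnegative orthant.
These maps agree on common faces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take a finite presentation of $H$ realizing $T(H)$.
In its presentation complex, cut each 2-cell with $k \geq 3$ sides
into $k-2$ triangles by diagonals.
Let $P$ be the universal covering of the resulting complex.
Its vertex set is $H$, it has $T(H)$ orbits of triangles,
and its other 2-cells have at most two sides.

Fix a point $o \in X$ which is not a vertex.
To a triangle of $P$ with vertices $h_{1},h_{2},h_{3}$
we associate the triple $(h_{1}o, h_{2}o, h_{3}o)$.
By Lemma~\ref{lem:critical}, the vertices of $X$ which are critical for some triangle
form at most $3T(H)$ orbits under $H$.
The total number of $H$-orbits of vertices is $[W_{K}:H]$.
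It therefore suffices to show that every vertex of $X$ is critical for some triangle.

Suppose that a vertex $p$ is critical for no triangle.
For $a,b \in K$ choose a shortest path $\gamma(a,b)$ from $a$ to $b$,
so that $\gamma(b,a)$ is the reverse of $\gamma(a,b)$.
Define a map $f$ from the 1-skeleton of $P$ to $K$
by $f(h)=\dir_{p}(ho)$ on the vertices and by the chosen paths on the edges.
The boundary of a 2-cell with at most two sides is sent to a null-homotopic loop.
The same is true of a triangle two of whose vertices have the same image.
For any other triangle, the three sides are sent to paths of length less than $2\pi$,
since $p$ is not critical.
By Lemma~\ref{lem:short}, the map $\kappa \circ f$ extends over $P$.
Since $P$ is simply connected,
$\kappa \circ f$ sends every edge loop of $P$ to a null-homotopic loop in $L$.

We now construct an edge loop for which this fails.
Choose $D$ so that every point of $X$ is within distance $D$ of $Ho$.
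By properness of the action there is $D'$ with the following property:
if $d(ho,h'o) \leq 2D+1$, then $h$ and $h'$ are joined by an edge path in $P$
all of whose vertices $g$ satisfy $d(go,ho) \leq D'$.
Let $\lambda$ be a loop in $L^{+}$ which is not null-homotopic in $L^{+}$, and let $R$ be large.
Cut the loop $c_{R} \circ \lambda$ into arcs of diameter at most one,
the $j$-th arc going from $x_{j}$ to $x_{j+1}$.
Choose $h_{j} \in H$ with $d(h_{j}o, x_{j}) \leq D$,
and join $h_{j}$ to $h_{j+1}$ by an edge path $\omega_{j}$ as above.
These paths form an edge loop $\omega$.

The $j$-th arc and the points $go$ for the vertices $g$ of $\omega_{j}$
lie within distance $D''=D+D'+1$ of $x_{j}$.
By comparison with the Euclidean plane, their directions at $p$ lie within distance
$\epsilon = \arcsin(D''/R)$ of $\dir_{p}(x_{j})$.
Join $\dir_{p}(x_{j})$ to $f(h_{j})$ by a shortest path for each $j$.
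The $j$-th arc of $\lambda$, the path $f \circ \omega_{j}$
and the two paths joining their ends
then lie within distance $2\epsilon$ of $\dir_{p}(x_{j})$.
For large $R$ we have $2\epsilon<1/n$,
and so they form a null-homotopic loop by Lemma~\ref{lem:short}.
Hence $f \circ \omega$ is freely homotopic to $\lambda$ in $K$.
Since $\kappa$ maps $L^{+}$ isomorphically onto $L$,
the loop $\kappa \circ f \circ \omega$ is not null-homotopic.
This is a contradiction.
\end{proof}

Condition (1) is compatible with acyclicity.

\begin{lem}
\label{lem:L}
For every $n$ there is a finite acyclic flag 2-complex $L$
satisfying condition (1) of Theorem~\ref{thm:lower}.
\end{lem}

\begin{proof}
The presentation complex of the binary icosahedral group
$\langle a,b \mid a^{5}=b^{3}=(ab)^{2} \rangle$ is acyclic and not simply connected.
Triangulate it, and take a Lebesgue number for the cover by the open stars of the vertices.
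After sufficiently many barycentric subdivisions, the complex is flag
and every edge loop of length at most $20n$ has diameter less than this number.
\end{proof}

\section{Construction of flag homology spheres}
\label{section:construction}

In this section all manifolds and gluing maps are piecewise linear.
We use the standard facts on PL balls and dual cells in \cite{RS}.
We write $I=[-1,1]$, and $B^{k}$ denotes a $k$-ball.
The boundary of $B^{0}$ is empty.

\subsection{Patterns}

We will describe triangulations by their dual cells.

\begin{dfn}
\label{dfn:pattern}
A \textit{pattern} on a closed $d$-manifold $Z$ is a finite cover by nonempty compact subpolyhedra,
called its \textit{members}, with the following property.
For $j \geq 1$, the intersection of any $j$ members is empty or a manifold of dimension $d-j+1$,
and the boundary of this manifold is its intersection with the union of the other members.
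\end{dfn}

We will use three elementary observations.
First, patterns on the boundaries of compact manifolds $Y$ and $Y'$
give a \textit{product pattern} on $\partial(Y \times Y')$,
with members $F \times Y'$ and $Y \times F'$.
Second, suppose that a member $G$ of a cover of $Z$ is a $d$-manifold,
and that its nonempty intersections with the other members form a pattern on $\partial G$.
Then the condition of Definition~\ref{dfn:pattern} holds for all subfamilies containing $G$.

Third, suppose that all nonempty intersections in a pattern are balls.
They are then the cells of a regular PL cell decomposition of $Z$,
whose face poset is opposite to that of the nerve $K$ of the pattern.
The two barycentric subdivisions are isomorphic.
Hence $K$ is a PL triangulation of $Z$, and the members are the dual cells of its vertices.

The next lemma subdivides a member without cutting its cube factor.

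\begin{lem}
\label{lem:refine}
Let $G = I^{k} \times E$ be a member of a pattern.
Suppose that the following conditions hold.
\begin{enumerate}
\item[(a)] For each facet $J$ of $I^{k}$ there is a member meeting $G$ exactly in $J \times E$,
and the members for opposite facets are disjoint.
\item[(b)] Every remaining member $F \neq G$ meets $G$ in $I^{k} \times E_{F}$,
where $E_{F}$ is a possibly empty subpolyhedron of $E$.
\end{enumerate}
Then we can obtain a new pattern by replacing $G$ with finitely many members
of the form $I^{k} \times D$, where $D \subset E$, so that the following holds.
If a pairwise intersecting subfamily contains a new member,
then its intersection is a nonempty ball.
\end{lem}

\begin{proof}
Triangulate $E$ as a flag complex in which each $E_{F}$ is a full subcomplex.
The new members are the sets $I^{k} \times D(y)$,
where $D(y)$ is the dual cell of a vertex $y$ of $E$.
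Their union is $G$, so the pattern condition is unchanged for subfamilies without new members.

Consider a pairwise intersecting subfamily containing the new members
for the vertices $y_{0}, \dots, y_{r}$.
Its members of type (a) determine a nonempty face $J$ of $I^{k}$.
Let $E'$ be the intersection of $E$ with the sets $E_{F}$ for its members $F$ of type (b).
The $y_{i}$ span a simplex $\rho$, because $E$ is flag.
The cell $D(y_{i})$ meets $E_{F}$ only if $y_{i} \in E_{F}$.
By fullness, $\rho$ lies in $E'$.

In the old pattern $I^{k} \times E'$ is a PL manifold.
Hence $E'$ is a PL manifold,
and $\partial E'$ is the union of the sets $E' \cap E_{F}$
for the other members $F$ of type (b).
The intersection of our subfamily is $J \times D(\rho, E')$, where
\[
D(\rho,E') = E' \cap D(y_{0}) \cap \dots \cap D(y_{r})
\]
is the cell dual to $\rho$ in $E'$.
This cell is a ball of dimension $\dim E' - r$.
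Its boundary is its intersection with the union of $\partial E'$ and the other cells $D(y)$.
Finally, $\partial J$ is cut out by the other members of type (a).
Thus $J \times D(\rho,E')$ is a ball with the required dimension and boundary.
\end{proof}

\subsection{A thickening of a 2-complex}

Fix $n \geq 5$ and a finite connected flag 2-complex $L$.
We identify a simplex $\alpha$ with its vertex set and write $|\alpha|$ for its realization.
The letters $u,v,w$ denote vertices, $e$ an edge and $t$ a triangle.
The cube $I^{\alpha}$ has coordinates $x_{v}$ for $v \in \alpha$.

For each $t$, take a hexagon $P_{t}$ whose sides $P_{t,\alpha}$ are indexed,
in their cyclic order, by the vertices and edges $\alpha$ of $t$.
Identify $P_{t,e}$ with $|e|$, so that the end $v$ of $|e|$ lies on $P_{t,v}$.
We define $n$-dimensional \textit{blocks} $H_{\alpha} = I^{\alpha} \times B_{\alpha}$ by
\[
B_{v} = B^{n-1}, \qquad
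B_{e} = |e| \times B^{n-3}, \qquad
B_{t} = P_{t} \times B^{n-5},
\]
and glue them in two steps.

First, fix an edge $e$.
For the triangles $t = e \cup \{u\}$, choose embeddings with disjoint images
\[
i_{e,t} \colon I^{u} \times B^{n-5} \to \partial B^{n-3}.
\]
Glue $I^{t} \times P_{t,e} \times B^{n-5} \subset \partial H_{t}$ into $\partial H_{e}$
by the product of $i_{e,t}$ and the identity of $I^{e} \times |e|$.
Doing this for all edges, we glue the edge blocks and the triangle blocks
along disjoint boundary balls.
Orient all these blocks.
Precomposing $i_{e,t}$ with the reflection of $I^{u}$ where necessary,
we make the resulting manifold oriented.

Second, fix a vertex $v$.
The boundary of this manifold contains $I^{v} \times N_{v}$,
where $N_{v}$ is the union of the pieces
\[
I^{e \setminus v} \times \{v\} \times B^{n-3} \quad (e \ni v),
\qquad
I^{t \setminus v} \times P_{t,v} \times B^{n-5} \quad (t \ni v).
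\]
These pieces are the 0-handles and the 1-handles of the $(n-2)$-manifold $N_{v}$.
It is orientable, because $I^{v} \times N_{v}$ has codimension zero in an oriented boundary.
Since $n-2 \geq 3$, each component of $N_{v}$ is a ball
or a boundary connected sum of copies of $S^{1} \times B^{n-3}$.
We can therefore embed $N_{v}$ in the sphere $\partial B_{v}$.
We attach $H_{v}$ along $I^{v} \times N_{v}$ by this embedding and the identity of $I^{v}$.
The attaching regions for distinct vertices are disjoint.

The result is a compact $n$-manifold $C = \bigcup H_{\alpha}$.
A family of blocks has a common point if and only if its simplices form a chain under inclusion,
and then the intersection is a ball.
By the nerve theorem, $C$ is homotopy equivalent to $L$.

For $\alpha \subset \beta$, the gluing of $H_{\alpha}$ and $H_{\beta}$
is the product of the identity of $I^{\alpha}$ with an embedding.
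Hence
\[
C_{\alpha} := \bigcup_{\beta \supseteq \alpha} H_{\beta} = I^{\alpha} \times Z_{\alpha},
\qquad \text{where} \quad
Z_{\alpha} = \bigcup_{\beta \supseteq \alpha} I^{\beta \setminus \alpha} \times B_{\beta}.
\]
We call the sets $I^{\alpha} \times \{z\}$ the \textit{$\alpha$-cubes}.
The space $Z_{\alpha}$ is a ball of dimension $n - \#\alpha$.
Indeed, if we add its pieces in increasing order of $\dim \beta$,
each is attached along a boundary ball of codimension one.
For $\alpha=v$ and $\beta=t$, this boundary ball lies over three consecutive sides of $P_{t}$.
Note also that, for a set $\alpha$ of vertices,
\begin{equation}
\label{eq:intersection}
\bigcap_{v \in \alpha} C_{v} =
\begin{cases}
C_{\alpha} & \text{if $\alpha$ is a simplex of $L$,} \\
\emptyset & \text{otherwise.}
\end{cases}
\end{equation}

We now cover $\partial C$.
Put $F_{v}^{\pm} = \{ x_{v} = \pm 1 \} \subset C_{v}$.
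Let $E_{\alpha}$ be the closure of the part of $\partial B_{\alpha}$
which is not used in the gluings, and put $G_{\alpha} = I^{\alpha} \times E_{\alpha}$.
Explicitly, let $\Sigma = \partial B^{n-5}$,
and let $R_{e}$ be the closure of the complement in $\partial B^{n-3}$
of the images of the $i_{e,t}$.
Then
\[
E_{t} = P_{t} \times \Sigma, \qquad
E_{e} = |e| \times R_{e}, \qquad
E_{v} = \overline{\partial B_{v} \setminus N_{v}}.
\]
For $n=5$ the sets $G_{t}$ are empty, and we discard them.

\begin{lem}
\label{lem:initial}
The sets $F_{v}^{\pm}$ and $G_{\alpha}$ form a pattern on $\partial C$.
Each $G_{\alpha}$ satisfies the conditions of Lemma~\ref{lem:refine}.
\end{lem}

\begin{proof}
These sets are $(n-1)$-manifolds which cover $\partial C$.
For $v \in \alpha$, the disjoint members $F_{v}^{+}$ and $F_{v}^{-}$
meet $G_{\alpha}$ in $\{x_{v}=\pm 1\} \times E_{\alpha}$.
Every other nonempty intersection of a member with $G_{\alpha}$
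has the form $I^{\alpha} \times A$ with $A \subset \partial E_{\alpha}$, as follows.
\[
\begin{array}{c|l|l}
\alpha & \text{other member} & A \\ \hline
t & G_{\beta}, \ \beta \subsetneq t & P_{t,\beta} \times \Sigma \\ \hline
e & G_{v}, \ v \in e & \{v\} \times R_{e} \\
  & G_{t}, \ t = e \cup \{u\} & |e| \times i_{e,t}(I^{u} \times \Sigma) \\
  & F_{u}^{\pm}, \ t = e \cup \{u\} & |e| \times i_{e,t}(\{\pm 1\} \times B^{n-5}) \\ \hline
v & G_{e}, \ e \ni v & I^{e \setminus v} \times \{v\} \times R_{e} \\
  & G_{t}, \ t \ni v & I^{t \setminus v} \times P_{t,v} \times \Sigma \\
  & F_{w}^{\pm}, \ w \text{ adjacent to } v & \{ x_{w} = \pm 1 \} \subset N_{v}
\end{array}
\]
For each $\alpha$ the listed sets cover $\partial E_{\alpha}$.
This verifies conditions (a) and (b).

We check the pattern condition for each subfamily with nonempty intersection.
The table shows that the other members cut out product patterns
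on $\partial G_{t}$ and on $\partial G_{e}$.
For the latter, note that $\partial R_{e}$ is the disjoint union
of the spheres $i_{e,t}(\partial(I^{u} \times B^{n-5}))$.
So the condition holds for every subfamily containing some $G_{t}$ or $G_{e}$.
The sets $G_{v}$ are pairwise disjoint, and two cases remain.

Suppose that the subfamily consists of one $G_{v}$ and some of the $F_{w}^{\pm}$.
Its intersection is the product of a face of $I^{v}$ with a set $E'$.
Let $m$ be the number of its members $F_{w}^{\pm}$ with $w \neq v$.
By \eqref{eq:intersection} we have $m \leq 2$.
\begin{itemize}
\item If $m=0$, then $E'=E_{v}$, and the table describes its boundary.
\item If $m=1$, put $e=\{v,w\}$.
Then $E'$ is the $(n-3)$-ball obtained from $B^{n-3}$ by attaching,
for each $t=\{u,v,w\}$, the ball $I^{u} \times P_{t,v} \times B^{n-5}$ at one end of $P_{t,v}$.
Its boundary consists of $R_{e}$ and, for each such $t$, of the faces $x_{u}=\pm 1$,
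the set $I^{u} \times P_{t,v} \times \Sigma$ and the face at the other end of $P_{t,v}$.
These are exactly the parts cut out by $G_{e}$, $F_{u}^{\pm}$, $G_{t}$ and $G_{\{u,v\}}$
respectively.
\item If $m=2$, then $E' = P_{t,v} \times B^{n-5}$ for a triangle $t \ni v$.
Its boundary is cut out by $G_{t}$ and by the two members $G_{e}$ with $v \in e \subset t$.
\end{itemize}
The boundary of the factor $I^{v}$ is cut out by $F_{v}^{\pm}$.
In each case the dimension and the boundary are as required.

Suppose finally that the subfamily consists of members $F_{v}^{\epsilon_{v}}$ for $v \in \alpha$.
By \eqref{eq:intersection}, $\alpha$ is a simplex,
and the intersection is the ball $\{\epsilon\} \times Z_{\alpha}$ of dimension $n-\#\alpha$.
Within a block $H_{\beta}$ with $\beta \supseteq \alpha$,
the boundary of this ball consists of three kinds of points:
those with $x_{w}=\pm 1$ for some $w \in \beta \setminus \alpha$,
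those in $G_{\beta}$,
and those glued to a block $H_{\gamma}$ with $\gamma \subset \beta$
and $\gamma \not\supseteq \alpha$.
A point of the last kind has $x_{v}=\pm 1$ for some $v \in \beta \setminus \gamma$,
so it lies in $G_{\gamma}$ by the table.
Conversely, any point of the ball which lies in another member is of one of these kinds.
\end{proof}

\subsection{The triangulation of the boundary}

For $p \in C$, let $\mu(p)$ be the smallest simplex whose block contains $p$.

\begin{prop}
\label{prop:K}
There is a flag PL triangulation $K$ of $\partial C$ with the following properties.
\begin{enumerate}
\item[(i)] $OL$ is a full subcomplex of $K$, the dual cell of $v^{\pm}$ is $F_{v}^{\pm}$,
and the projection $OL \to L$ extends to a simplicial map $K \to L$.
\item[(ii)] Let $p \in C$ and $\emptyset \neq \alpha \subseteq \mu(p)$.
Every dual cell of a vertex of $K$, other than the $F_{v}^{\pm}$ with $v \in \alpha$,
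either contains the $\alpha$-cube through $p$ or is disjoint from it.
\end{enumerate}
If $L$ is acyclic, then $\partial C$ is a homology $(n-1)$-sphere.
\end{prop}

\begin{proof}
Starting from the pattern of Lemma~\ref{lem:initial},
apply Lemma~\ref{lem:refine} to each $G_{t}$, then to each $G_{e}$, and then to each $G_{v}$.
We have to check that condition (b) still holds when we come to $G_{\alpha}$.
A member produced earlier from $G_{\beta}$ can meet $G_{\alpha}$ only if $\beta \supsetneq \alpha$.
It is a union of $\beta$-cubes, and therefore of $\alpha$-cubes.
So its intersection with $G_{\alpha}$ has the required form.

Let $K$ be the nerve of the final pattern, and consider a pairwise intersecting subfamily.
If it contains a member other than the $F_{v}^{\pm}$,
consider the last step which produced one of its members.
All its members are present after that step,
so its intersection is a nonempty ball by Lemma~\ref{lem:refine}.
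Otherwise it consists of members $F_{v}^{\epsilon_{v}}$
whose vertices $v$ are distinct and pairwise adjacent.
They span a simplex $\alpha$ because $L$ is flag,
and the intersection is the ball $\{\epsilon\} \times Z_{\alpha}$.
Thus $K$ is a flag PL triangulation of $\partial C$ whose dual cells are the members,
and the $F_{v}^{\pm}$ span a full subcomplex isomorphic to $OL$.

Send $F_{v}^{\pm}$ to $v$,
and send each member produced from $G_{\alpha}$ to any vertex of $\alpha$.
A member sent to $v$ lies in $C_{v}$.
By \eqref{eq:intersection}, this defines a simplicial map $K \to L$.
This proves (i).

For (ii), write $\mu=\mu(p)$ and let $O \subset H_{\mu}$ be the $\mu$-cube through $p$.
For $\beta \subsetneq \mu$, the set $H_{\beta} \cap H_{\mu}$ is a union of $\mu$-cubes
which does not contain $p$.
Hence $O$ meets $H_{\beta}$ only if $\beta \supseteq \mu$.
For such $\beta$, the members produced from $G_{\beta}$ are unions of $\mu$-cubes.
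For $w \notin \mu$, the set $F_{w}^{\pm} \cap C_{\mu}$ is also a union of $\mu$-cubes,
by \eqref{eq:intersection}.
So each of these members contains $O$ or is disjoint from it.
The $\alpha$-cube through $p$ lies in $O$,
and $x_{w}$ is constant on it for $w \in \mu \setminus \alpha$.
This proves (ii).

If $L$ is acyclic, then so is $C$,
and the last assertion follows from Lefschetz duality.
\end{proof}

\section{Vanishing of simplicial volume}
\label{section:vanishing}

Let $n \geq 5$, and let $L$ be a finite acyclic flag 2-complex.
Take $C$ and $K$ as in Section~\ref{section:construction}.
By Theorem~\ref{thm:kervaire}, there is a compact contractible manifold $C^{+}$
with $\partial C^{+} = \partial C$.
By Theorem~\ref{thm:davis},
\[
M = \U(C^{+})
\]
is a closed connected orientable smooth aspherical $n$-manifold.
Here and below, $\U$ is formed with the dual cells of $K$ in $\partial C$.

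The cubes lie in $C$ and not in $C^{+}$.
To use them, we replace $C^{+}$ by another contractible space.
Let $C'$ be the mapping cone of a cellular homotopy equivalence $L \to C$.
It is a finite contractible CW-complex,
obtained from $C$ by adding cells of dimension at most three.

\begin{lem}
\label{lem:quotient}
There is a continuous surjection $q \colon C' \to Y$
onto a compact metrizable space of covering dimension at most $n-1$
with the following property.
Each fiber of $q$ is either a point of $C' \setminus C$,
or the $\alpha$-cube through a point $p \in C$ with $\emptyset \neq \alpha \subseteq \mu(p)$.
\end{lem}

\begin{proof}
Define a continuous map $\phi \colon C \to L$ as follows.
It sends $H_{v}$ to $v$, and it projects $H_{e}$ to the factor $|e|$.
On $H_{t}$ it is the projection to $P_{t}$ followed by a map $P_{t} \to |t|$
which collapses each $P_{t,v}$ to $v$, is the given identification on each $P_{t,e}$,
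and sends the interior to the interior.
Then $\phi(p)$ lies in the interior of $|\mu(p)|$,
and $\phi$ is constant on the $\mu(p)$-cube through $p$.

For $y \in L$, let $\tau(y)$ be the set of vertices
at which the barycentric coordinates of $y$ take their maximum.
Then $\tau(\phi(p))$ is a nonempty subset of $\mu(p)$.
Let $O(p)$ be the $\tau(\phi(p))$-cube through $p$.
Since $\phi$ is constant on $O(p)$, these cubes form a partition of $C$.
We extend it to $C'$ by single points, and let $q \colon C' \to Y$ be the quotient map.

The set $D_{\alpha} = \{ y \in L : \alpha \subseteq \tau(y) \}$ is closed,
and $\phi^{-1}(D_{\alpha})$ lies in $C_{\alpha}$.
Two points of $C$ are equivalent if and only if, for some $\alpha$,
they lie in $\phi^{-1}(D_{\alpha})$ and have the same image in $Z_{\alpha}$.
Hence the equivalence relation is closed in $C' \times C'$,
and $Y$ is compact and metrizable.

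For each $\alpha$, the set $\{ y : \tau(y)=\alpha \}$ is a countable union of compact sets $A$.
The compact set $q(\phi^{-1}(A))$ is homeomorphic to the image of $\phi^{-1}(A)$ in $Z_{\alpha}$,
so its dimension is at most $n-\#\alpha \leq n-1$.
Similarly, $q(C' \setminus C)$ is a countable union of compact sets of dimension at most three.
The countable sum theorem of dimension theory~\cite{Eng} gives $\dim Y \leq n-1$.
\end{proof}

\begin{prop}
\label{prop:cover}
The manifold $M$ has an amenable open cover of multiplicity at most $n$.
\end{prop}

\begin{proof}
Both $C^{+}$ and $C'$ are contractible CW-complexes containing $\partial C$ as a subcomplex.
They are therefore homotopy equivalent relative to $\partial C$.
It follows that $M$ is homotopy equivalent to the finite CW-complex $M'=\U(C')$.
An amenable cover pulls back under a homotopy equivalence to an amenable cover,
without increasing the multiplicity.
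So it suffices to construct the cover on $M'$.

Let $r \colon M' \to Y$ be the composition of the projection $M' \to C'$ with $q$.
We claim that every fiber of $r$ is a finite set or a finite disjoint union of tori.
The first case occurs over $C' \setminus C$.
Let $O=I^{\alpha} \times \{z\}$ be a fiber of $q$ in $C$.
By Proposition~\ref{prop:K}(ii), the dual cells which meet $O$ without containing it
are the $F_{v}^{\pm}$ with $v \in \alpha$, and they meet $O$ in its facets.
Reflecting an interval in its two end points by $(\Z/2)^{2}$ gives a circle.
Thus each component of the preimage of $O$ in $M'$ is the torus $(S^{1})^{\alpha}$.

Both $M'$ and a fiber $r^{-1}(y)$ are compact absolute neighborhood retracts.
Hence the fiber has an open neighborhood $U_{y}$
whose inclusion in $M'$ is homotopic to a map into the fiber.
For every base point, the image of $\pi_{1}(U_{y})$ in $\pi_{1}(M')$ is then abelian.
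Since $r$ is a closed map, $y$ has an open neighborhood $V_{y}$ with $r^{-1}(V_{y}) \subset U_{y}$.
As $\dim Y \leq n-1$, the cover $\{V_{y}\}$ has a finite open refinement
of multiplicity at most $n$.
Its preimage under $r$ is the required cover.
\end{proof}

We can now answer Question~\ref{ques:main}.

\begin{thm}
\label{thm:main}
For every $n \geq 5$ there is a closed connected orientable smooth aspherical $n$-manifold $M$
with the following properties.
\begin{enumerate}
\item[(1)] $\pi_{1}(M)$ has finite index in a right-angled Coxeter group.
In particular, it is linear and residually finite.
\item[(2)] $M$ has an amenable open cover of multiplicity at most $n$,
and $\|M\| = \|M\|_{\Z}^{\infty} = 0$.
\item[(3)] $\sT(\pi_{1}(M)) > 0$ and $\sigma_{\infty}(M) > 0$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $L$ as in Lemma~\ref{lem:L}, and construct $K$ and $M$ as above.
Theorem~\ref{thm:davis} gives (1).
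Proposition~\ref{prop:cover} and Theorem~\ref{thm:LMS} give (2).
The complex $K$ is connected of dimension $n-1$,
and Proposition~\ref{prop:K}(i) shows that Theorem~\ref{thm:lower} applies to $K$ and $L$.
Hence every finite index subgroup $H$ of $\pi_{1}(M)$ satisfies
\[
\frac{T(H)}{[\pi_{1}(M):H]} \geq \frac{[W_{K}:\pi_{1}(M)]}{3}.
\]
Thus $\sT(\pi_{1}(M))>0$, and Lemma~\ref{lem:comparison} gives $\sigma_{\infty}(M)>0$.
\end{proof}

\begin{rem}
The lower bound depends only on the fundamental group.
So no closed triangulable manifold homotopy equivalent to $M$
has vanishing stable $\Delta$-complexity.
Since $K$ retracts onto $L^{+}$, it is not simply connected.
By \cite{Dav83}, the universal covering of $M$ is therefore not simply connected at infinity.
\end{rem}

The same invariant also obstructs collapse with bounded covering geometry.

\begin{cor}
Let $M$ be as in Theorem~\ref{thm:main}.
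There is $c>0$ with the following property.
If a Riemannian metric $g$ on $M$ has sectional curvature in $[-1,1]$,
and its lift to the universal covering has injectivity radius at least one,
then $\vol(M,g) \geq c$.
\end{cor}

\begin{proof}
Only finitely many conjugacy classes in $\pi_{1}(M)$
are represented by loops of length at most two.
By residual finiteness, $M$ has a finite covering $N$ with injectivity radius at least one.
Take a maximal $1/4$-separated set in $N$.
The open balls of radius $1/4$ about its points are convex and cover $N$,
so their nerve is homotopy equivalent to $N$.
By volume comparison, the nerve has at most $b_{n}\vol(N)$ triangles,
where $b_{n}$ depends only on $n$.
As in Lemma~\ref{lem:comparison}, we obtain $\sT(\pi_{1}(M)) \leq b_{n}\vol(M,g)$.
\end{proof}

\end{document}
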